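\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.35in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\pt}{/\!/}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[A splitting theorem for log-Sobolev inequalities on loop spaces]{A splitting theorem for logarithmic Sobolev\\ inequalities on loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logarithmic Sobolev inequality for the Brownian bridge measure on a homotopy class of loops in a closed Riemannian manifold. With no assumption on the curvature, we show that the inequality, even in defective form, forces the universal cover to be the Riemannian product of a Euclidean space and a compact manifold. The inequality then holds precisely when it holds over the compact factor. Consequently it fails for every metric unless the fundamental group is virtually abelian, and over an aspherical manifold it holds if and only if the metric is flat. The obstruction comes from holonomy, and is detected by test functions built from the heat kernel.
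\end{abstract}
\maketitle

\section{Introduction}
The logarithmic Sobolev inequality of \cite{G75} holds for Gaussian measures with a constant independent of the dimension, and hence for Brownian motion and the Brownian bridge in $\R^m$. For Brownian motion it remains true on every closed Riemannian manifold; see \cite{AE}, \cite{H97} and \cite{CHL}. Determining the manifolds over which it remains true for the bridge is a long-standing problem. We settle it for all closed manifolds whose universal cover has a non-compact, non-Euclidean de Rham factor, and reduce the remaining cases to compact simply connected manifolds.

The inequality in question is
\begin{equation}\label{LS}
\LS(A,B):\qquad \Ent_\mu(F^2)\leqslant A\,\E_\mu|DF|^2+B\,\E_\mu F^2 .
\end{equation}
Here $\mu$ is the law of the bridge, $\Ent_\mu(F^2)=\E_\mu[F^2\log(F^2/\E_\mu F^2)]$, and $D$ is the Malliavin gradient defined by the Levi-Civita connection. The logarithmic Sobolev inequality is the case $B=0$, and the general case is called \emph{defective}. If the manifold is not simply connected, the loop space is disconnected and the case $B=0$ fails for that reason alone. The question is therefore posed on each homotopy class separately.

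Inequalities with an additional potential term were obtained by \cite{G91} for compact Lie groups and by \cite{GM} for closed manifolds. \cite{Eb} constructed closed simply connected manifolds over which even the Poincar\'e inequality fails, using a closed geodesic with a negatively curved neighbourhood. Over real hyperbolic space, \cite{Ai} proved a version of \eqref{LS} with an unbounded weight on $|DF|^2$, from which \cite{CLW} deduced the Poincar\'e inequality. Two recent preprints decide the question for the remaining simply connected space forms: the logarithmic Sobolev inequality holds for loops in the round sphere \citep{LW}, and fails for loops in real hyperbolic space \citep{HYP}. The latter is the closest earlier result to ours.

We show that the failure does not depend on negative curvature. If \eqref{LS} holds on a single homotopy class over a closed manifold $M$, then the universal cover splits isometrically as
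\[
\widetilde M=\R^k\times N,\qquad N\text{ compact}.
\]
This is the structure that \cite{CG} derived from non-negative Ricci curvature. Given the splitting, the inequality for $M$ is equivalent to that for $N$. Thus it holds over a flat torus, but over no other Riemannian torus, however small the curvature. More generally, when $\pi_1(M)$ is infinite, one point at which the Ricci tensor is non-degenerate is enough to rule it out. We do not address which compact simply connected $N$ satisfy the inequality.

A heuristic description may help in reading the proof. A loop that travels a large distance $L$ and returns has energy of order $L^2$. For \eqref{LS} to hold, the squared gradient of the energy should be of the same order. That gradient measures how far the velocity, read in a parallel frame, is from being constant, and it is indeed large if the loop simply retraces its steps. Suppose, however, that at its far end the loop makes a detour of bounded length whose holonomy reverses the velocity. In the parallel frame, the outward and return velocities now agree. Since the detour occupies a time of order $1/L$, the squared gradient is only of order $L$.

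To make this rigorous on a general manifold we have to do without sharp heat kernel asymptotics at large distances. Our test functions divide out the exact joint density of the bridge at finitely many times. The Li--Yau inequality supplies enough compactness to pass to the limit in their gradients, and the Berger--Simons theorem supplies the detour.

Section \ref{prelim} fixes the notation and the standing assumption. In Section \ref{speed} we study the heat kernel when one of its arguments tends to infinity (Section \ref{far}), and bridges of short duration (Section \ref{short}). Section \ref{main} derives from \eqref{LS} a condition on the holonomy group, and from this the splitting. Closed manifolds are treated in Section \ref{closed}.

\section{Preliminaries}\label{prelim}
\subsection{Notation and definitions}
Manifolds are smooth, connected, complete and without boundary. For a Riemannian manifold $M$ we write $m$ for the dimension, $\rho$ for the distance, $\iota$ for the injectivity radius and $p_t$ for the heat kernel of $\frac12\Delta$. Integrals over $M$ and its powers are taken with respect to the volume measure. When $\rho(z,w)<\iota$, we denote by $\Pi_{z,w}:T_zM\to T_wM$ the parallel transport along the minimal geodesic. The holonomy group at $z$ is $\Hol_z$. The letter $C$ stands for a constant whose value may change between occurrences.

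Let $\mu_{x,y}$ be the law of the Brownian bridge $(\gamma_t)_{0\leqslant t\leqslant1}$ from $x$ to $y$. Other durations reduce to this one on rescaling the metric. Stochastic parallel transport from $T_{\gamma_s}M$ to $T_{\gamma_t}M$ is written $\pt_{s,t}$. It is the limit in probability of the transports along inscribed geodesic polygons \citep[Chapter VIII]{Em}. In particular, it depends only on the path between times $s$ and $t$, it is inverted by time reversal, and for almost all values of $(\gamma_s,\gamma_t)$ it agrees with the transport along the conditioned path.

A \emph{cylinder function} has the form $F(\gamma)=f(\gamma_{t_1},\ldots,\gamma_{t_n})$, where $0<t_1<\cdots<t_n<1$ and $f$ is smooth and bounded with bounded gradient. Let $H_0$ be the space of absolutely continuous $h:[0,1]\to T_xM$ with $h(0)=h(1)=0$ and $\|h\|^2=\int_0^1|\dot h|^2\dd t<\infty$. The gradient $DF\in H_0$ is determined by
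\begin{equation}\label{grad}
\langle DF,h\rangle=\sum_{i=1}^n\big\langle\nabla_if,\,\pt_{0,t_i}h(t_i)\big\rangle ,
\end{equation}
and $|DF|$ is its norm in $H_0$. We use \eqref{grad} for unbounded smooth $f$ too. For $h\in H_0$,
\begin{equation}\label{hbound}
|h(t)|\leqslant\sqrt{t(1-t)}\,\|h\|\leqslant\tfrac12\|h\|,\qquad |h(t)-h(s)|\leqslant\sqrt{|t-s|}\,\|h\| .
\end{equation}
A measure satisfies $\LS(A,B)$, with $A>0$ and $B\geqslant0$, if \eqref{LS} holds for all cylinder functions.

\subsection{The key assumption}
Until the end of Section \ref{main} we assume the following.
\[
(\mathrm A):\qquad\text{the images of some compact set under the isometries of $M$ cover $M$.}
\]
It implies that $\iota>0$ and that the curvature tensor and its covariant derivatives are bounded. It places no restriction on the sign of the curvature.

\begin{example}\label{ex}
The following manifolds satisfy (A).
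\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The universal cover of a closed manifold}, on which the deck group acts cocompactly.
\item \emph{A homogeneous manifold}, such as a symmetric space or a Lie group with a left-invariant metric.
\item \emph{A de Rham factor of a simply connected manifold satisfying} (A). Recall that a simply connected $M$ is a product $\R^k\times M_1\times\cdots\times M_r$, where the $M_i$ are irreducible, non-flat and of dimension at least two \citep[Chapters IV and VI]{KN}. Isometries preserve the Euclidean factor and permute the others. Hence a subgroup of finite index acts factor by factor. This subgroup is cocompact on $M$, and so on each $M_i$.
\end{enumerate}
\end{example}

The heat kernel bounds that we need follow from classical estimates.

\begin{lemma}\label{heat}
There is a constant $C$ such that, for $0<t\leqslant1$ and $z,w\in M$, with $\rho=\rho(z,w)$,
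\begin{align}
p_t(z,w)&\leqslant Ct^{-m/2}e^{-\rho^2/(3t)},\label{h0}\\
|\nabla_z\log p_t(z,w)|&\leqslant C(1+\rho)/t,\label{h1}\\
-\Delta_z\log p_t(z,w)&\leqslant C(1+\rho)/t.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
The Ricci curvature is bounded below and balls of radius $\sqrt t$ have volume comparable to $t^{m/2}$. The Gaussian bounds of \cite{LY} therefore give \eqref{h0}, as well as $p_t\geqslant C^{-1}t^{-m/2}e^{-C\rho^2/t}$.

By the estimate of \cite{Ha}, extended to complete manifolds by \cite{Ko}, a solution of the heat equation with $0<u\leqslant a$ satisfies $r|\nabla\log u|^2\leqslant C\log(a/u)$ at times $r\leqslant1$. Apply this to $u(r,\cdot)=p_{t/2+r}(\cdot,w)$ at $r=t/2$, with $a=Ct^{-m/2}$. The result is $|\nabla\log p_t|^2\leqslant C(1+\rho^2/t)/t$, which implies \eqref{h1}.

For $u=p_t(\cdot,w)$ and every $\alpha\in(1,2]$, the differential inequality of \cite{LY} reads
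\[
|\nabla\log u|^2-\alpha\frac{\Delta u}u\leqslant C\Big(\frac1t+\frac1{\alpha-1}\Big).
\]
Its left hand side equals $-\alpha\Delta\log u-(\alpha-1)|\nabla\log u|^2$. At the given point take $\alpha=1+t/(1+\rho)$, and use \eqref{h1} to obtain \eqref{h2}.
\end{proof}

We also use the formula of \cite{Va}, in the form valid on complete manifolds \citep[Chapter 5]{H02}: as $\tau\to0$,
\begin{equation}\label{var}
e_\tau(z,w):=-\tau\log p_\tau(z,w)\longrightarrow\tfrac12\rho(z,w)^2\qquad\text{locally uniformly on }M\times M.
\end{equation}

\section{Brownian paths at high speed}\label{speed}
The loops that concern us consist of two long legs and several short edges, all traversed at a speed of order $L$. For both kinds of piece we need convergence of the logarithmic gradient of the heat kernel. We obtain it from the following standard consequence of a one-sided bound on the Laplacian.

\begin{lemma}\label{compact}
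Let $U\Subset U'$ be relatively compact open subsets of a Riemannian manifold. Let $f_1,f_2$ be smooth on $U'$, with $|\nabla f_i|\leqslant K$ and $\Delta f_i\leqslant K$. Then
\[
\int_U|\nabla f_1-\nabla f_2|^2\leqslant C(U,U')\,K\,\sup_{U'}|f_1-f_2| .
\]
In particular, if a sequence of such functions converges uniformly on $U'$, their gradients converge in $L^2(U)$ to the gradient of the limit.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(U')$ with $0\leqslant\eta\leqslant1$ and $\eta=1$ on $U$. Since $|\Delta f_i|\leqslant2K-\Delta f_i$, an integration by parts gives $\int\eta|\Delta f_i|\leqslant K\int(2\eta+|\nabla\eta|)$. With $f=f_1-f_2$, the inequality now follows from
\[
\int\eta|\nabla f|^2=-\int f\,\big\{\eta\Delta f+\langle\nabla\eta,\nabla f\rangle\big\}.
\]
For a uniformly convergent sequence it shows that the gradients form a Cauchy sequence in $L^2(U)$.
\end{proof}

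\subsection{When one endpoint tends to infinity}\label{far}
Suppose that $M$ is not compact, and fix $x\in M$. By (A), there are isometries $\sigma_j$ such that the points $x_j=\sigma_jx$ satisfy $4\leqslant L_j:=\rho(x,x_j)\to\infty$. For any such sequence, let $s_j=\frac12-\frac1{L_j}$, let $W_j$ be the ball with centre $x_j$ and radius $1/L_j$, and define
\begin{equation}\label{gj}
g_j^w(z):=-\frac1{L_j}\log\frac{p_{s_j}(w,z)}{p_{s_j}(x_j,x)},\qquad w\in W_j,\quad z\in M .
\end{equation}

\begin{proposition}\label{limit}
After passing to a subsequence, there is a locally Lipschitz function $g$ on $M$ such that, for every relatively compact open set $U$,
\[
\sup_{w\in W_j}\Big\{\sup_U|g_j^w-g|+\int_U|\nabla g_j^w-\nabla g|^2\Big\}\longrightarrow0 .
\]
\end{proposition}

We call any $g$ that arises in this way a \emph{limit function} for $x$.

\begin{proof}
On a relatively compact set we have $\rho(w,\cdot)\leqslant L_j+C$, while $s_j\geqslant\frac14$. Thus \eqref{h1} and \eqref{h2} give $|\nabla g_j^w|\leqslant C$ and $\Delta g_j^w\leqslant C$ there, uniformly in $j$ and $w$. Applying \eqref{h1} in the variable $w$ also gives $|g_j^w-g_j^{x_j}|\leqslant C/L_j$. Since $g_j^{x_j}(x)=0$, a subsequence of $g_j^{x_j}$ converges locally uniformly by the Arzel\`a--Ascoli theorem. Apply Lemma \ref{compact} to this subsequence, and to the pairs $g_j^w$, $g_j^{x_j}$.
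\end{proof}

\subsection{When the duration tends to zero}\label{short}
Results of the following type go back to \cite{Bi}. We include a proof of the version that we use.

\begin{lemma}\label{transport}
Let $\rho(z,w)<\iota$. As $\tau\to0$, stochastic parallel transport along the Brownian bridge of duration $\tau$ from $z$ to $w$ converges in probability to $\Pi_{z,w}$.
\end{lemma}

\begin{proof}
Let $c:[0,1]\to M$ be the minimal geodesic from $z$ to $w$, and let $Y_r$ be the position of the bridge at time $\tau r$. In this proof $\pt$ denotes transport along $Y$. On $[0,\frac12]$, the process $Y$ has generator $\frac\tau2\Delta+V_r$, where
\[
V_r=\tau\nabla\log p_{\tau(1-r)}(\cdot,w),\qquad |V_r|\leqslant C\{1+\rho(\cdot,w)\}
\]
by \eqref{h1}. Bounded geometry provides a smooth function comparable to $1+\rho(\cdot,w)$ with bounded gradient and Hessian. Applying It\^o's formula and Gronwall's inequality to it shows that $\E\sup_{r\leqslant1/2}\rho(Y_r,w)$ is bounded for $\tau\leqslant1$. As the coefficients are bounded on compact sets, the laws of $Y|_{[0,1/2]}$ are tight.

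For fixed $r\in(0,\frac12]$, by \eqref{var}, the density of $Y_r$ is $\exp\{-(I+o(1))/\tau\}$ locally uniformly, where
\[
I(u)=\frac{\rho(z,u)^2}{2r}+\frac{\rho(u,w)^2}{2(1-r)}-\frac{\rho(z,w)^2}2 .
\]
This function is positive except at $u=c(r)$. Together with tightness, this shows that $Y\to c$ uniformly on $[0,\frac12]$, in probability.

Given $v\in T_zM$, choose a smooth compactly supported vector field $\xi$ with $\xi(z)=v$ and with $\nabla\xi=0$ at every point of $c$. To construct it, transport $v$ along a slight extension of $c$, then along short geodesics normal to $c$, and multiply by a cut-off function; if $z=w$, transport radially. Note that $\xi(w)=\Pi_{z,w}v$. It\^o's formula gives
\[
\pt_{0,1/2}^{-1}\,\xi(Y_{1/2})-v=\mathcal M_{1/2}+\int_0^{1/2}\pt_{0,r}^{-1}\Big(\frac\tau2\operatorname{tr}\nabla^2\xi+\nabla_{V_r}\xi\Big)(Y_r)\dd r,
\]
where $\mathcal M$ is a martingale with $\E|\mathcal M_{1/2}|^2\leqslant C\tau$. The integrand is at most $C\{\tau+\rho(Y_r,c(r))\}$ in norm. Hence $|\pt_{0,1/2}v-\xi(Y_{1/2})|\to0$ in probability.

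The reversed process is a bridge from $w$ to $z$, so the same argument gives $|\pt_{1/2,1}\xi(Y_{1/2})-\xi(w)|\to0$. Therefore $\pt_{0,1}v\to\Pi_{z,w}v$ in probability.
\end{proof}

The next result says that, in a parallel frame, the momenta at the two ends of a short edge agree to leading order.

\begin{proposition}\label{edge}
Let $(Z,Z')$ have a fixed bounded density with compact support in $\{\rho<\iota\}\subset M\times M$. Given $(Z,Z')$, let $\pt^\tau$ be the transport along a Brownian bridge of duration $\tau$ from $Z$ to $Z'$. Then, as $\tau\to0$,
\[
\E\big\|\pt^\tau-\Pi_{Z,Z'}\big\|^2\to0\qquad\text{and}\qquad
\E\big|\nabla_1e_\tau(Z,Z')+(\pt^\tau)^{-1}\nabla_2e_\tau(Z,Z')\big|^2\to0 .
\]
\end{proposition}

\begin{proof}
The first limit follows from Lemma \ref{transport} by bounded convergence. By \eqref{h1}, \eqref{h2} and the symmetry of the heat kernel, the functions $e_\tau$ satisfy the hypotheses of Lemma \ref{compact} on relatively compact subsets of $M\times M$, uniformly in $\tau$. Thus \eqref{var} implies that $\nabla e_\tau\to\nabla(\rho^2/2)$ in $L^2_{\rm loc}$. On $\{\rho<\iota\}$,
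\[
\nabla_1(\rho^2/2)+\Pi_{z,w}^{-1}\nabla_2(\rho^2/2)=-\exp_z^{-1}w-\Pi_{z,w}^{-1}\exp_w^{-1}z=0,
\]
and so the second limit follows from the first.
\end{proof}

\section{Holonomy and the splitting}\label{main}
\subsection{A necessary condition}
We can now show that \eqref{LS} prevents the holonomy group from reversing the gradient of a limit function.

\begin{theorem}\label{necessary}
Assume that $M$ is non-compact and satisfies {\rm(A)}, and that $\mu_{x,y}$ satisfies $\LS(A,B)$. Let $g$ be a limit function for $x$, let $z$ be a Lebesgue point of $\nabla g$, and put $v=\nabla g(z)$. Then
\begin{equation}\label{cond}
|v+\Theta v|^2\geqslant16/A\qquad\text{for every }\Theta\in\Hol_z .
\end{equation}
\end{theorem}

\begin{remark}
When $M=\R^m$, limit functions are affine with $|\nabla g|=2$ and the holonomy is trivial. Then \eqref{cond} reads $A\geqslant1$, which is consistent with the optimal value $A=2$. In general we do not need to identify $g$.
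\end{remark}

\begin{proof}
Fix $n\geqslant1$, and consider the open set of polygons
\[
\mathcal P=\{\mathbf z=(z_0,\ldots,z_n)\in M^{n+1}\mid\rho(z_{i-1},z_i)<\iota,\ 1\leqslant i\leqslant n\}.
\]
Write $\Pi_{\mathbf z}=\Pi_{z_{n-1},z_n}\cdots\Pi_{z_0,z_1}$. We shall prove that, for every non-negative $\chi\in C_c^\infty(\mathcal P)$ with $\int\chi^2=1$,
\begin{equation}\label{integrated}
\mathcal I(\chi):=\int\chi(\mathbf z)^2\,\big|\nabla g(z_0)+\Pi_{\mathbf z}^{-1}\nabla g(z_n)\big|^2\dd\mathbf z\geqslant\frac{16}A .
\end{equation}
Constants below may depend on $M,x,y,n$ and $\chi$, but not on $j$.

\smallskip
\emph{The test functions.} Let $\sigma_j$ be the isometries that define $g$, and put $y_j=\sigma_jy$. The measure $\mu_j=\mu_{x_j,y_j}$ satisfies $\LS(A,B)$, because it is an isometric image of $\mu_{x,y}$. Write $L=L_j$ and $s=s_j$, and set
\[
\tau=\frac1{nL},\qquad t_i=s+i\tau\quad(0\leqslant i\leqslant n),\qquad t_*=1-\frac1L .
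\]
Then $t_n-t_0=1/L$ and $t_*-t_n=s$. Under $\mu_j$, the points $Z_i=\gamma_{t_i}$ and $Z_*=\gamma_{t_*}$ have the smooth positive joint density
\[
q(\mathbf z,z_*)=\frac{p_s(x_j,z_0)\,\prod_{i=1}^np_\tau(z_{i-1},z_i)\;p_s(z_n,z_*)\,p_{1/L}(z_*,y_j)}{p_1(x,y)} .
\]
For large $j$, choose a non-negative $\zeta\in C_c^\infty(W_j)$ with $\int\zeta^2=1$ and $\int|\nabla\zeta|^2\leqslant CL^2$. Define the cylinder function
\[
F_j=\chi(\mathbf Z)\,\zeta(Z_*)\,q(\mathbf Z,Z_*)^{-1/2},\qquad\mathbf Z=(Z_0,\ldots,Z_n).
\]
Then $\nu_j=F_j^2\mu_j$ is a probability measure. Under $\nu_j$, the variables $\mathbf Z$ and $Z_*$ are independent, with densities $\chi^2$ and $\zeta^2$. Given these variables, the intervening pieces of the path are still Brownian bridges. The factor $\zeta$ brings the path back close to $x_j$ before it moves on to $y_j$, so that both long legs are governed by the same function $g$.

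\smallskip
\emph{The entropy.} On the support of $\chi\zeta$, both $\rho(x_j,z_0)$ and $\rho(z_n,z_*)$ lie between $L-C$ and $L+C$. Since $s\leqslant\frac12$, \eqref{h0} gives $q\leqslant CL^C\exp\{-\frac43(L-C)^2\}$ there. Moreover $\int\chi^2\zeta^2\log(\chi^2\zeta^2)\geqslant-C$, because the support has bounded volume. Hence, for large $j$,
\begin{equation}\label{entropy}
\Ent_{\mu_j}(F_j^2)=\int\chi^2\zeta^2\log\frac{\chi^2\zeta^2}q\geqslant L^2 .
\end{equation}

\smallskip
\emph{The energy.} By the product rule,
\[
DF_j=q^{-1/2}D(\chi\zeta)-\tfrac12F_j\,D\log q .
\]
From \eqref{grad} and \eqref{hbound}, $|D(\chi\zeta)|\leqslant\zeta\sum_i|\nabla_i\chi|+L^{-1/2}\chi|\nabla\zeta|$. It follows that $\E_{\mu_j}[q^{-1}|D(\chi\zeta)|^2]\leqslant CL$.

To treat the second term, write $h(t_i)=h(t_0)+\{h(t_i)-h(t_0)\}$ in \eqref{grad}. By \eqref{hbound},
\[
|D\log q|\leqslant\frac12|S|+L^{-1/2}\Big(\sum_{i=0}^n|\nabla_i\log q|+|\nabla_*\log q|\Big),
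\qquad S:=\sum_{i=0}^n\pt_{t_0,t_i}^{-1}\nabla_i\log q .
\]
On the support of $\chi\zeta$, \eqref{h1} bounds the logarithmic gradient of each factor of $q$ by $CL$. Indeed, the two long legs have length at most $L+C$ and duration at least $\frac14$, while the other pieces have bounded length and duration at least $1/(nL)$. Consequently
\begin{equation}\label{energy1}
\big(\E_{\mu_j}|DF_j|^2\big)^{1/2}\leqslant\tfrac14\big(\E_{\nu_j}|S|^2\big)^{1/2}+C\sqrt L .
\end{equation}

We now group the terms of $S$ according to the factors of $q$. Using \eqref{gj} and the identity $-L^{-1}\log p_\tau=ne_\tau$, we obtain
\begin{align*}
-\frac SL={}&\nabla g_j^{x_j}(Z_0)+\pt_{t_0,t_n}^{-1}\nabla g_j^{Z_*}(Z_n)\\
&+n\sum_{i=1}^n\pt_{t_0,t_{i-1}}^{-1}\Big\{\nabla_1e_\tau(Z_{i-1},Z_i)+\pt_{t_{i-1},t_i}^{-1}\nabla_2e_\tau(Z_{i-1},Z_i)\Big\}.
\end{align*}
The law of $\mathbf Z$ under $\nu_j$ does not depend on $j$, and its marginals have bounded, compactly supported densities. By Proposition \ref{edge}, each expression in braces tends to zero in mean square, and so does $\pt_{t_0,t_n}-\Pi_{\mathbf Z}$. By Proposition \ref{limit} and the independence of $Z_*$ and $\mathbf Z$, the same is true of $\nabla g_j^{x_j}(Z_0)-\nabla g(Z_0)$ and of $\nabla g_j^{Z_*}(Z_n)-\nabla g(Z_n)$. Since $\nabla g$ is locally bounded, we conclude that $L^{-2}\E_{\nu_j}|S|^2\to\mathcal I(\chi)$. Thus \eqref{energy1} yields
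\begin{equation}\label{energy2}
\limsup_{j\to\infty}L_j^{-2}\,\E_{\mu_j}|DF_j|^2\leqslant\frac{\mathcal I(\chi)}{16}.
\end{equation}
Apply \eqref{LS} to $F_j$, divide by $L_j^2$ and let $j\to\infty$. As $\E_{\mu_j}F_j^2=1$, the term containing $B$ disappears, and \eqref{entropy} and \eqref{energy2} give \eqref{integrated}.

\smallskip
\emph{Localisation.} The function $g$ was chosen independently of $n$ and $\chi$. Let $\mathbf z\in\mathcal P$ be any polygon with $z_0=z_n=z$. Take $\chi^2$ to be a product of probability densities, each bounded by $C\delta^{-m}$, supported in the balls of radius $\delta$ about the $z_i$. The transport $\Pi_{\mathbf z}$ is continuous in the vertices, and $z$ is a Lebesgue point of the locally bounded field $\nabla g$. Letting $\delta\to0$ in \eqref{integrated} therefore gives
\[
|v+\Pi_{\mathbf z}v|^2=|v+\Pi_{\mathbf z}^{-1}v|^2\geqslant16/A .
\]
Every $\Theta\in\Hol_z$ is the transport along a piecewise smooth loop, and so is a limit of transports along inscribed polygons. This proves \eqref{cond}.
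\end{proof}

\subsection{Simply connected manifolds}
We use the holonomy theorem of \cite{Be} and \cite{Si} in the following form. If $M$ is complete, simply connected, irreducible and of dimension at least two, then either $\Hol_z$ acts transitively on the unit sphere of $T_zM$ for every $z$, or $M$ is a symmetric space.

\begin{proposition}\label{irreducible}
Let $M$ be simply connected, irreducible, non-compact and of dimension at least two, and assume {\rm(A)}. Then $\mu_{x,y}$ does not satisfy $\LS(A,B)$, for any $x$, $y$, $A$ and $B$.
\end{proposition}

\begin{proof}
By Theorem \ref{necessary}, it suffices to find a limit function $g$ for $x$, a Lebesgue point $z$ of $\nabla g$, and $\Theta\in\Hol_z$ with $\Theta\nabla g(z)=-\nabla g(z)$. If the holonomy is transitive on the unit sphere, such a $\Theta$ exists for every choice of $g$ and $z$.

Otherwise $M$ is a symmetric space of non-compact type. Its holonomy need not reverse every vector, so we choose $g$ with more care. There is a totally geodesic plane $P$ of constant negative curvature through $x$, associated with any restricted root \citep{He}. Let $c$ be a unit speed geodesic in $P$ with $c(0)=x$. By homogeneity we may take $x_j=c(j)$, so that $L_j=j$.

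The two-sided heat kernel estimate of \cite{AO} implies that, for $\frac14\leqslant t\leqslant\frac12$ and all $w,z\in M$,
\begin{equation}\label{AO}
\Big|\log p_t(w,z)+\frac{\rho(w,z)^2}{2t}-\psi\big(H(w,z)\big)\Big|\leqslant C .
\end{equation}
Here $H(w,z)$ is the vector-valued distance, which lies in the closed positive Weyl chamber, and
\[
\psi(H)=-\langle\varrho,H\rangle+\sum_\alpha\frac{m_\alpha+m_{2\alpha}}2\log\big(1+\langle\alpha,H\rangle\big).
\]
The sum runs over the indivisible positive roots, the $m_\alpha$ are the root multiplicities, and $\varrho$ is half the sum of the positive roots counted with multiplicity. The function $\psi$ is Lipschitz on the chamber, and $H(w,\cdot)$ is $1$-Lipschitz. Substituting \eqref{AO} in \eqref{gj} thus gives, locally uniformly in $z$,
\[
g_j^{x_j}(z)=\frac{\rho(x_j,z)^2-j^2}{2s_j\,j}+O(1/j)\longrightarrow2b(z),
\]
where $b(z)=\lim_j\{\rho(c(j),z)-j\}$ is the Busemann function of $c$. Hence $g=2b$ is a limit function. It is continuously differentiable, and $\nabla g(x)=-2\dot c(0)\in T_xP$.

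By the Gauss--Bonnet formula, transport around a circle in $P$ through $x$ that encloses total curvature $-\pi$ acts as $-1$ on $T_xP$. Since $P$ is totally geodesic, transport in $M$ around this circle has the same action on $T_xP$. This is the required $\Theta$, with $z=x$.
\end{proof}

For a simply connected manifold, write the de Rham decomposition as $\R^k\times N$, where $N$ is the product of the non-flat irreducible factors. We call $N$ the \emph{non-Euclidean part}. It may be a point, in which case every inequality over $N$ holds trivially.

\begin{theorem}\label{splitting}
Let $M=\R^k\times N$ be simply connected, with non-Euclidean part $N$, and assume {\rm(A)}. Let $x,y\in M$ have projections $x',y'\in N$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item If $\mu_{x,y}$ satisfies $\LS(A,B)$, then $N$ is compact and $\mu_{x',y'}$ satisfies $\LS(A,B)$.
\item If $\mu_{x',y'}$ satisfies $\LS(A,B)$, then $\mu_{x,y}$ satisfies $\LS(\max\{A,2\},B)$.
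\end{enumerate}
\end{theorem}

\begin{remark}
If $M$ is contractible, compactness of $N$ forces $M=\R^m$. So the inequality fails over every symmetric space of non-compact type, and over every simply connected solvable Lie group with a non-flat left-invariant metric. For real hyperbolic space the failure was shown in \cite{HYP}, which our proof does not use. The Poincar\'e inequality has no such rigidity, since it holds over hyperbolic space \citep{CLW}.
\end{remark}

\begin{proof}
On a Riemannian product, the bridge measure is the product of the bridge measures of the factors, and parallel transport acts factor by factor. Hence $|DF|^2$ is the sum of the squared norms of the partial gradients.

For (i), apply \eqref{LS} to functions of one component of the path. This shows that $\LS(A,B)$ holds over $N$, and over each irreducible factor of $N$. These factors satisfy (A) by Example \ref{ex}(iii), and so are compact by Proposition \ref{irreducible}.

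For (ii), the Euclidean bridge satisfies $\LS(2,0)$ by \cite{G75}. The conclusion follows from the subadditivity of entropy,
\[
\Ent_{\mu_1\otimes\mu_2}(F^2)\leqslant\E_{\mu_2}\Ent_{\mu_1}(F^2)+\E_{\mu_1}\Ent_{\mu_2}(F^2).\qedhere
\]
\end{proof}

\section{Application to closed manifolds}\label{closed}
\subsection{Homotopy classes of paths}
Let $M$ now be closed, and let $\mathfrak a$ be a homotopy class of paths from $x$ to $y$ with fixed endpoints. For $x=y$ these classes are the components of the based loop space. Write $\mu^{\mathfrak a}$ for $\mu_{x,y}$ conditioned on $\mathfrak a$. Fix a lift $\tilde x$ of $x$ to the universal cover $\widetilde M$, and let $\tilde y$ be the common endpoint of the lifts from $\tilde x$ of the paths in $\mathfrak a$.

\begin{theorem}\label{closedthm}
Let $M$ be a closed Riemannian manifold, and let $N$ be the non-Euclidean part of $\widetilde M$. For any homotopy class $\mathfrak a$, the following are equivalent:
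\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item $\mu^{\mathfrak a}$ satisfies a logarithmic Sobolev inequality;
\item $N$ is compact, and the bridge measure on $N$ between the projections of $\tilde x$ and $\tilde y$ satisfies a logarithmic Sobolev inequality.
\end{enumerate}
The same equivalence holds for defective inequalities.
\end{theorem}

\begin{proof}
By Lemma \ref{lift} in the Appendix, $\mu^{\mathfrak a}$ satisfies $\LS(A,B)$ if and only if $\mu_{\tilde x,\tilde y}$ does. Apply Theorem \ref{splitting} to $\widetilde M$.
\end{proof}

\subsection{Topological and geometric obstructions}
The compactness of $N$ can often be excluded from very little information about $M$.

\begin{corollary}
Let $M$ be a closed manifold whose fundamental group is not virtually abelian. Then \eqref{LS} fails on every homotopy class, for every Riemannian metric and all $A$ and $B$.
\end{corollary}

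\begin{proof}
If \eqref{LS} holds on some class, then $\widetilde M=\R^k\times N$ with $N$ compact, and we argue as in \cite{CG}. The deck group acts by product isometries. Its projection to the isometry group of $\R^k$ has finite kernel and a discrete, cocompact image. By Bieberbach's theorem, a subgroup of finite index in $\pi_1(M)$ maps onto $\mathbb Z^k$ with finite kernel. Such a group is virtually abelian.
\end{proof}

\begin{corollary}
Let $M$ be closed and aspherical; for example, a torus with any metric, or a manifold of non-positive sectional curvature. If $M$ is flat, then $\LS(2,0)$ holds on every homotopy class. Otherwise \eqref{LS} fails on every class, for all $A$ and $B$.
\end{corollary}

\begin{proof}
In the flat case $\widetilde M=\R^m$, and we use \cite{G75} and Lemma \ref{lift}. Conversely, \eqref{LS} implies that $N$ is a closed contractible manifold, and hence a point.
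\end{proof}

\begin{corollary}
Let $M$ be closed, with $m\geqslant2$ and infinite fundamental group. If the Ricci tensor is non-degenerate at some point, then \eqref{LS} fails on every homotopy class, for all $A$ and $B$. The metrics with this property are open and dense in the $C^\infty$ topology.
\end{corollary}

\begin{proof}
As $\widetilde M$ is not compact, \eqref{LS} forces $k\geqslant1$. The Ricci tensor then has a kernel at every point. Openness of the condition is clear. For density, fix $z\in M$ and choose a smooth $u$ with $u(z)=0$ and $\mathrm du(z)=0$, whose Hessian at $z$ equals the metric. Multiplying the metric by $e^{2\varepsilon u}$ shifts each eigenvalue of the Ricci tensor at $z$ by $-2(m-1)\varepsilon$. For all sufficiently small $\varepsilon\neq0$, none of the shifted eigenvalues is zero.
\end{proof}

\section*{Appendix}
A cylinder function of the lifted path need not be a cylinder function of the path in $M$. The following approximation argument shows that the distinction does not affect \eqref{LS}. The notation is that of Section \ref{closed}.

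\begin{lemma}\label{lift}
The measure $\mu^{\mathfrak a}$ satisfies $\LS(A,B)$ if and only if the bridge measure $\mu_{\tilde x,\tilde y}$ on $\widetilde M$ does.
\end{lemma}

\begin{proof}
The heat kernel of $M$ is the sum of the heat kernels of $\widetilde M$ over a fibre. Hence the lifting map $\gamma\mapsto\tilde\gamma$ carries $\mu^{\mathfrak a}$ to $\mu_{\tilde x,\tilde y}$. It also respects parallel transport. A cylinder function over $M$ pulls back to one over $\widetilde M$, which proves the `if' part.

For the converse, let $F=f(\tilde\gamma_{t_1},\ldots,\tilde\gamma_{t_n})$ be a cylinder function over $\widetilde M$. Put $r=\iota/4$, where $\iota$ is the injectivity radius of $M$. Choose a smooth $\theta:M\times M\to[0,1]$ equal to $1$ on $\{\rho\leqslant r\}$ and to $0$ on $\{\rho\geqslant2r\}$. For a large integer $\ell$, let $0=u_0<u_1<\cdots<u_J<1$ consist of the $t_i$ and the multiples of $1/\ell$ in $[0,1)$.

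When consecutive points $\gamma_{u_i}$ are at distance less than $\iota$, let $\hat\gamma$ be the lift from $\tilde x$ of the geodesic polygon through them, and set
\[
F_\ell=f(\hat\gamma_{t_1},\ldots,\hat\gamma_{t_n})\prod_{i=1}^J\theta(\gamma_{u_{i-1}},\gamma_{u_i}).
\]
Otherwise set $F_\ell=0$. Then $F_\ell$ is a cylinder function over $M$, with $|F_\ell|\leqslant C$ and $|DF_\ell|\leqslant C\ell$.

Let $G_\ell$ be the event that $\rho(\gamma_s,\gamma_t)<r$ whenever $|s-t|\leqslant1/\ell$. On $G_\ell$, the lifts $\hat\gamma$ and $\tilde\gamma$ agree at each $u_i$, so that $F_\ell=F$ and $DF_\ell=DF$. On $[0,\frac23]$ the bridge has a bounded density with respect to Brownian motion, and so does its time reversal. The Gaussian bound for the exit time of Brownian motion from a small ball therefore gives $\mu^{\mathfrak a}(G_\ell^c)\leqslant C\ell e^{-\ell/C}$. Thus each of the three terms of \eqref{LS} for $F_\ell$ converges to the corresponding term for $F$.
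\end{proof}

\end{document}
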